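\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the scaling of the clustering function in\\ spatial inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad, van der Hoorn and Maitra showed that the clustering function of the spatial inhomogeneous random graph with interpolation kernel has three scaling phases, separated by two critical lines. We give a short, self-contained proof of their theorem, with exact asymptotics in all five cases. Rescaling each triangle at the root by the weight of its \emph{lighter non-root vertex} turns the expected number of triangles into a one-dimensional integral, and a single application of dominated convergence then covers all parameters. The proof also corrects some of the limiting constants in the original statement, and gives two of them in closed form.
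\end{abstract}

\section{Introduction}\label{sec:intro}

Random graphs whose vertices carry a position and a heavy-tailed weight are standard models for networks that are sparse, scale-free and rich in triangles. They include hyperbolic random graphs \cite{KPKVB}, geometric inhomogeneous random graphs \cite{BKL} and the age-dependent random connection model \cite{GGLM}. The \emph{clustering function} $\gamma(k)$ describes how the triangles are spread over the degrees: it is the probability that two random neighbors of a vertex of degree $k$ are adjacent.

For hyperbolic random graphs, Krioukov et al.\ \cite{KPKVB} predicted that $\gamma(k)$ decays like $1/k$. Fountoulakis, van der Hoorn, M\"uller and Schepers \cite{FHMS}, and independently Stegehuis, van der Hofstad and van Leeuwaarden \cite{SHL}, found a slower decay when the degree exponent is below $5/2$. Van der Hofstad, van der Hoorn and Maitra \cite[Theorem 1.1]{HHM} extended this to a family of kernels in every dimension. They also found a second transition, beyond which $\gamma(k)$ has a positive limit. Theirs is the only proof for the general model that we know of.

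This paper gives a simpler proof of that theorem. It is contained in Sections \ref{sec:prelims}--\ref{sec:proof}, and uses only calculus and textbook properties of Poisson processes. We first recall the model and the clustering function, and then turn to the result, some examples and the strategy of the proof.

\subsection{The random graph model}

Fix $d\ge1$, $\alpha\in(1,\infty]$, $\beta>2$ and $a\ge0$. The vertices of the graph $\mathbb{G}^\infty$ are the points of a unit-rate Poisson process on $\R^d$, together with a root $0$ at the origin. They carry independent weights with density
\[
f_W(s)=(\beta-1)s^{-\beta},\qquad s>1.
\]
Given the locations and weights, edges are present independently. Two vertices at distance $r$ with weights $s$ and $t$ are joined with probability
\[
\kappa(r,s,t)=\varphi\Big(\frac{r^d}{g(s,t)}\Big),\qquad\text{where}\quad g(s,t)=(s\vee t)(s\wedge t)^a .
\]
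Here $\varphi(u)=1\wedge u^{-\alpha}$ if $\alpha<\infty$, and $\varphi(u)=\mathbf{1}_{\{u<1\}}$ if $\alpha=\infty$. We use these formulas for all $s,t>0$. With $\omega_d$ the volume of the unit ball, put
\[
c=\int_{\R^d}\varphi(\|x\|^d)\,dx=\frac{\alpha\,\omega_d}{\alpha-1},\qquad \xi=(\beta-1)c,
\]
where $c=\omega_d$ if $\alpha=\infty$. The function $g$ is non-decreasing in each argument, and for all $\lambda,s,t>0$,
\begin{equation}\label{eq:kernel}
g(\lambda s,\lambda t)=\lambda^{1+a}g(s,t),\qquad \int_{\R^d}\kappa(\|x\|,s,t)\,dx=c\,g(s,t).
\end{equation}

\subsection{The clustering function}

Let $W_0$ be the weight of the root, $D$ its degree, and $\Delta$ the number of triangles containing it, each counted once. The clustering function of $\mathbb{G}^\infty$ is
\[
\gamma(k)=\binom k2^{-1}\e[\Delta\mid D=k],\qquad k\ge2.
\]
It is the limit of the clustering functions of the corresponding finite graphs \cite{HHMlocal}, although we do not need this fact.

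\subsection{Main result}

The phases are determined by the exponent
\[
\rho=2+a-\beta .
\]
To describe the constants, define for $w,s,t>0$
\begin{align*}
\cS_w(s,t)&=\iint_{(\R^d)^2}\kappa(\|x\|,w,s)\,\kappa(\|y\|,w,t)\,\kappa(\|x-y\|,s,t)\,dx\,dy,\\
J(s,t)&=c\,g(s,t)\int_{\R^d}\varphi(\|z\|^d/s^a)\,\varphi(\|z\|^d/t^a)\,dz,
\end{align*}
and set
\[
K=(\beta-1)^2\int_0^\infty\!\!\int_0^\infty\cS_1(s,t)(st)^{-\beta}\,ds\,dt,\qquad
L=2(\beta-1)^2\int_1^\infty J(1,r)\,r^{-\beta}\,dr .
\]
We write $f\sim h$ when $f/h\to1$.

\begin{theorem}[Scaling of the clustering function]\label{thm:main}
Let $d\ge1$, $\alpha\in(1,\infty]$, $\beta>2$ and $a\ge0$. Then, as $k\to\infty$,
\[
\frac{\gamma(k)}{R(k)}\to\Gamma\in(0,\infty),
\]
where the rate $R$ and the constant $\Gamma$ are as follows:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|l|l|l}
\text{regime}&\text{equivalently}&R(k)&\Gamma\\ \hline
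\beta>a+\frac32&\rho<\frac12&k^{-1}&\dfrac{1-\rho}{\xi}\cdot\dfrac{L}{1-2\rho}\\
\beta=a+\frac32&\rho=\frac12&k^{-1}\log k&\dfrac{L}{2\xi}\\
a+1<\beta<a+\frac32&\frac12<\rho<1&k^{2\rho-2}=k^{2a+2-2\beta}&\Big(\dfrac{1-\rho}{\xi}\Big)^{2\rho}K\\
\beta=a+1&\rho=1&(\log k)^{-2}&\dfrac{K}{\xi^2}\\
\beta<a+1&\rho>1&1&\Big(\dfrac{(\rho-1)(\beta-2)}{(a-1)\xi}\Big)^{2}K
\end{array}
\]
\end{theorem}

\begin{remark}[Relation to the original statement]
The regimes and rates are those of \cite[Theorem 1.1]{HHM}, with $a=0$ included. The side conditions $a>\frac12$ and $a>1$ listed there follow from $\beta>2$, which is equivalent to $\rho<a$. The constants printed there in the first, second and fourth regimes need correction, and the first can even be infinite. Section \ref{ssec:constants} compares the two statements line by line.
\end{remark}

\begin{remark}[Closed form of $L$]
Let $\alpha<\infty$ and $q\ge1$. Splitting the integral at $1$ and $q$ gives
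\[
\int_0^\infty\varphi(u)\varphi(u/q)\,du=\frac{\alpha}{\alpha-1}\Big(1-\frac{q^{1-\alpha}}{2\alpha-1}\Big).
\]
Thus $J(1,r)=c^2r\big(1-r^{-a(\alpha-1)}/(2\alpha-1)\big)$ for $r\ge1$, and
\begin{equation}\label{eq:L}
L=2\xi^2\Big(\frac1{\beta-2}-\frac1{(2\alpha-1)(\beta-2+a(\alpha-1))}\Big).
\end{equation}
For $\alpha=\infty$ we have $J(1,r)=c^2r$, and the second term in \eqref{eq:L} is absent.
\end{remark}

\subsection{Examples}\label{ssec:examples}

\paragraph{Hyperbolic random graphs.} Take $d=a=1$ and $\alpha=\infty$. After writing the weights as $e^{y/2}$, the graph is the infinite model of \cite{FHMS} with parameters $\nu=\pi$ and $\alpha_{\rm H}=(\beta-1)/2$. Here $\xi=4\alpha_{\rm H}$, so \eqref{eq:L} gives $\Gamma=8\alpha_{\rm H}/(4\alpha_{\rm H}-3)$ for $\alpha_{\rm H}>\frac34$ and $\Gamma=6$ for $\alpha_{\rm H}=\frac34$. Both values agree with \cite[Proposition 1.4]{FHMS}.

\paragraph{Age-dependent and max kernels.} The age-dependent model has $a=\beta-2$, so $\rho=0$ and $k\gamma(k)\to L/\xi$. The max kernel has $a=0$, so $\rho<0$ and it also lies in the first regime.

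\subsection{Proof strategy}

Given $W_0=w$, let $\M(w)$ be the expected degree of the root and $T(w)$ twice the expected number of triangles containing it. Following \cite{FHMS,HHM}, we write $\gamma(k)$ as an average of $T(w)/\M(w)^2$ and show that only weights with $\M(w)\approx k$ matter. The main task is then to find the asymptotics of $T$.

In \cite{HHM} this takes matching upper and lower bounds on $T$, the latter from the geometry of intersecting balls, then a truncation of the weights, and finally three separate limit arguments. We replace these steps by the exact formula
\[
T(w)=w^{2\rho}\int_0^wH(v)\,v^{-2\rho-1}\,dv
\]
and the single limit $H(v)/v\to L$, both valid for all parameters. Here $v$ is the ratio of the weight of the root to that of the lighter of its two neighbors in the triangle. The transition at $\rho=\frac12$ is then the point where $\int_1^\infty v^{-2\rho}dv$ starts to converge.

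Two smaller simplifications shorten the rest. We obtain concentration by comparing Poisson probabilities directly, which needs no derivative bounds, incomplete gamma functions or fluctuation-robust sequences. We also express $T(w)$ through $\M(w)$, so that no lemma on inverse functions is required.

The individual substitutions have precedents. Homogeneity, the ratio of the two neighbors' weights, and the spatial change of variables in Lemma \ref{lem:H} appear in \cite[Lemmas 5.4, 5.3 and 5.2]{HHM} respectively, each for its own range of parameters. A constant that counts cliques as seen from their lightest vertex appears in the work of Hirsch and Owada \cite{HO} on the age-dependent model. Passing from $H$ to $T$ is the pure-power case of Karamata's theorem \cite{BGT}, which we prove where it is used. What we add is the observation that rescaling by the lighter neighbor, before any limit is taken, treats all regimes at once.

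\paragraph{Organization of the paper.} Section \ref{sec:prelims} reduces $\gamma(k)$ to $\M$ and $T$, and Section \ref{sec:scaling} finds their asymptotics. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:disc} discusses typical triangles and the constants, and is not needed for the proof.

\section{Preliminaries}\label{sec:prelims}

For $w\ge1$, define
\[
\M(w)=\xi\int_1^\infty g(w,s)s^{-\beta}\,ds,\qquad
T(w)=(\beta-1)^2\int_1^\infty\!\!\int_1^\infty\cS_w(s,t)(st)^{-\beta}\,ds\,dt .
\]
For $w,s,\lambda\ge1$ we have $w\le g(w,s)\le g(\lambda w,s)\le\lambda^{1+a}g(w,s)$, and hence
\begin{equation}\label{eq:Mbounds}
cw\le\M(w)\le\M(\lambda w)\le\lambda^{1+a}\M(w).
\end{equation}
Since $\M(1)=\xi/(\beta-2)$, it follows that $\M$ is finite, continuous and unbounded. Bounding the last factor in $\cS_w$ by $1$ and using \eqref{eq:kernel}, we also get
\begin{equation}\label{eq:Tbound}
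0\le T(w)\le\M(w)^2<\infty.
\end{equation}

\subsection{A formula for $\gamma(k)$}

\begin{lemma}[Neighbors of the root]\label{lem:formula}
Given $W_0$, the degree $D$ is Poisson with mean $\M(W_0)$. Moreover,
\[
\gamma(k)=\e\Big[\frac{T(W_0)}{\M(W_0)^2}\;\Big|\;D=k\Big].
\]
\end{lemma}

\begin{proof}
Condition on $W_0=w$. The pairs (location, weight) of the other vertices form a Poisson process with intensity $f_W(s)\,dx\,ds$, and each point $(x,s)$ is joined to the root independently with probability $\kappa(\|x\|,w,s)$. The neighbors therefore form a Poisson process with intensity $\kappa(\|x\|,w,s)f_W(s)\,dx\,ds$ (marking and thinning, \cite[Chapter 5]{LP}). By \eqref{eq:kernel}, its total mass is $\M(w)$.

A Poisson process of finite intensity, conditioned to have $k$ points, consists of $k$ independent samples from the normalized intensity \cite[Proposition 3.8]{LP}. Given the locations and weights, the edges among the neighbors are independent of the edges at the root. So, given also $D=k$, each of the $\binom k2$ pairs of neighbors is adjacent with probability $T(w)/\M(w)^2$. Now average over the law of $W_0$ given $D=k$.
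\end{proof}

\subsection{Concentration of the mean degree}

\begin{lemma}[Concentration]\label{lem:conc}
Let $E_k$ be the event that $|\M(W_0)-k|\le k^{2/3}$. Then $\pr(E_k^c\mid D=k)=o(1/k)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\pi_k(m)=e^{-m}m^k/k!$. The ratio
\[
\pi_k(k+x)/\pi_k(k)=e^{-x}(1+x/k)^k,\qquad x>-k,
\]
increases for $x<0$ and decreases for $x>0$. It equals $\exp(-\frac12k^{1/3}+O(1))$ at $x=\pm k^{2/3}$, and it is at least $e^{-1}$ for $x\in[0,1]$. Therefore
\begin{equation}\label{eq:bayes}
\pr(E_k^c\mid D=k)=\frac{\e[\pi_k(\M(W_0))\mathbf{1}_{E_k^c}]}{\e[\pi_k(\M(W_0))]}
\le\frac{\exp(-\frac12k^{1/3}+O(1))}{\pr(k\le\M(W_0)\le k+1)}.
\end{equation}
For large $k$, choose $w_k\ge1$ with $\M(w_k)=k$, and let $\lambda=(1+1/k)^{1/(1+a)}$. By \eqref{eq:Mbounds}, $w_k\le k/c$ and $\M$ maps $[w_k,\lambda w_k]$ into $[k,k+1]$. The last denominator in \eqref{eq:bayes} is thus at least
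\[
\pr(w_k\le W_0\le\lambda w_k)=w_k^{1-\beta}(1-\lambda^{1-\beta})=\Omega(k^{-\beta}),
\]
which proves the lemma.
\end{proof}

\section{Scaling of $\M(w)$ and $T(w)$}\label{sec:scaling}

Splitting the integral that defines $\M(w)$ at $s=w$ gives, as $w\to\infty$,
\begin{equation}\label{eq:M}
\M(w)=\xi w\int_1^ws^{\rho-2}\,ds+\frac{\xi w^\rho}{\beta-2}\sim
\begin{cases}
\xi w/(1-\rho)&\text{if }\rho<1,\\
\xi w\log w&\text{if }\rho=1,\\
\dfrac{(a-1)\xi}{(\rho-1)(\beta-2)}\,w^\rho&\text{if }\rho>1.
\end{cases}
\end{equation}
The corresponding result for triangles is the following:

\begin{proposition}[Scaling of $T(w)$]\label{prop:T}
We have $L\in(0,\infty)$, and $K\in(0,\infty)$ if $\rho>\frac12$. As $w\to\infty$,
\[
T(w)\sim
\begin{cases}
Lw/(1-2\rho)&\text{if }\rho<\frac12,\\
Lw\log w&\text{if }\rho=\frac12,\\
Kw^{2\rho}&\text{if }\rho>\frac12.
\end{cases}
\]
\end{proposition}

To prove it, we consider the triangles in which the root has weight $v>0$ and the lighter of the other two vertices has weight $1$. Define
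\[
H(v)=2(\beta-1)^2\int_1^\infty\cS_v(1,r)\,r^{-\beta}\,dr .
\]

\begin{lemma}[A heavy root]\label{lem:H}
As $v\to\infty$, $H(v)/v\to L\in(0,\infty)$.
\end{lemma}

\begin{proof}
For $v,r\ge1$ we have $g(v,1)=v$ and $g(1,r)=r$. Substituting $x=v^{1/d}z$ and $y=x+u$ in $\cS_v(1,r)$ gives
\[
\frac{H(v)}v=2(\beta-1)^2\int_1^\infty\!\!\iint_{(\R^d)^2}\varphi(\|z\|^d)\;
\varphi\Big(\frac{\|z+v^{-1/d}u\|^d}{g(v,r)/v}\Big)\;
\varphi(\|u\|^d/r)\,r^{-\beta}\,dz\,du\,dr .
\]
Once $v\ge r$, we have $g(v,r)/v=r^a$. Since $\varphi$ is continuous away from $1$, the second factor of the integrand tends to $\varphi(\|z\|^d/r^a)$ for almost every $(z,u,r)$. This factor is at most $1$, and without it the triple integral equals $c^2\int_1^\infty r^{1-\beta}dr<\infty$. Dominated convergence, followed by integration over $u$, gives $H(v)/v\to L<\infty$. Finally, $L>0$ because $J(1,r)\ge c\,\omega_dr$ for $r\ge1$.
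\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
By \eqref{eq:kernel}, $\kappa$ is unchanged when weights are multiplied by $s$ and distances by $s^{(1+a)/d}$. Rescaling both spatial variables in this way shows that
\[
\cS_w(s,sr)=s^{2+2a}\,\cS_{w/s}(1,r).
\]
By symmetry, $T(w)$ is twice the contribution of the region $s<t$. Substituting first $t=sr$ and then $v=w/s$, and using $3+2a-2\beta=2\rho-1$, we obtain
\begin{equation}\label{eq:key}
T(w)=\int_1^\infty s^{2\rho-1}H(w/s)\,ds=w^{2\rho}\int_0^wH(v)\,v^{-2\rho-1}\,dv .
\end{equation}
The same substitutions, with $w=1$ and $s$ ranging over $(0,\infty)$, give $K=\int_0^\infty H(v)v^{-2\rho-1}dv$.

The last integral in \eqref{eq:key} is finite for every $w\ge1$, by \eqref{eq:Tbound}. By Lemma \ref{lem:H}, for each $\varepsilon\in(0,1)$ there is a $v_0$ beyond which its integrand lies between $(1-\varepsilon)Lv^{-2\rho}$ and $(1+\varepsilon)Lv^{-2\rho}$.

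If $\rho>\frac12$, this shows that $K\in(0,\infty)$ and $w^{-2\rho}T(w)\to K$. If $\rho\le\frac12$, then $\int_1^\infty v^{-2\rho}dv=\infty$, so the finite contribution of $(0,v_0)$ is negligible. As $\varepsilon$ is arbitrary,
\[
T(w)\sim Lw^{2\rho}\int_1^wv^{-2\rho}\,dv,
\]
which gives the first two cases.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:T}, $\Gamma\in(0,\infty)$ in each regime. Write $m=\M(w)$ and let $w\to\infty$. By \eqref{eq:M}, $\log w\sim\log m$ if $\rho\le1$, and
\[
w\sim\frac{1-\rho}{\xi}\,m\quad(\rho<1),\qquad
w\sim\frac{m}{\xi\log m}\quad(\rho=1),\qquad
w^\rho\sim\frac{(\rho-1)(\beta-2)}{(a-1)\xi}\,m\quad(\rho>1).
\]
Inserting these relations into Proposition \ref{prop:T} gives $T(w)\sim\Gamma m^2R(m)$ in each of the five rows of the table. That is,
\begin{equation}\label{eq:ratio}
\frac{T(w)}{\M(w)^2}\sim\Gamma R(\M(w))\qquad\text{as }w\to\infty.
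\end{equation}

Now let $k\to\infty$. Uniformly on the event $E_k$ of Lemma \ref{lem:conc}, we have $\M(W_0)/k\to1$. Hence $R(\M(W_0))/R(k)\to1$ and, by \eqref{eq:Mbounds}, $W_0\to\infty$, again uniformly on $E_k$. In Lemma \ref{lem:formula}, we apply \eqref{eq:ratio} on $E_k$ and \eqref{eq:Tbound} on $E_k^c$. Together with Lemma \ref{lem:conc}, this yields
\begin{align*}
\gamma(k)&=(1+o(1))\,\Gamma R(k)\,\pr(E_k\mid D=k)+O\big(\pr(E_k^c\mid D=k)\big)\\
&=(1+o(1))\,\Gamma R(k)+o(1/k).
\end{align*}
Since $R(k)\ge1/k$ for large $k$ in every regime, the theorem follows.\qed

\section{Discussion}\label{sec:disc}

\subsection{Weights in a typical triangle}

The variable $s$ in \eqref{eq:key} is the weight of the lighter neighbor. For $1\le b\le w$, the triangles with $s>b$ therefore contribute a proportion $b^{2\rho}T(w/b)/T(w)$ of $T(w)$. As $w\to\infty$, this proportion tends to
\begin{itemize}
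\item $b^{2\rho-1}$, if $\rho<\frac12$ and $b$ is fixed;
\item $1-u$, if $\rho=\frac12$ and $b=w^u$ with $u\in(0,1)$ fixed;
\item $K^{-1}\int_0^yH(v)v^{-2\rho-1}dv$, if $\rho>\frac12$ and $b=w/y$ with $y\ge1$ fixed.
\end{itemize}
So the lighter neighbor has weight of order $1$, $w^U$ with $U$ uniform on $(0,1)$, and $w$, respectively. This quantifies the description of the weights in \cite[Section 6.1]{HHM}.

\subsection{The limiting constants}\label{ssec:constants}

We first put $L$ into the form used in \cite{HHM}. The function $J$ is symmetric, and $J(\lambda s,\lambda t)=\lambda^{1+2a}J(s,t)$. The substitutions $t=sr$ and $r\mapsto1/r$, respectively, therefore give
\begin{align*}
\frac{L}{1-2\rho}&=\int_1^\infty\!\!\int_1^\infty J(s,t)f_W(s)f_W(t)\,ds\,dt&&\text{if }\rho<\tfrac12,\\
L&=(\beta-1)^2\int_0^\infty J(1,r)\,r^{-\beta}\,dr&&\text{if }\rho=\tfrac12.
\end{align*}
In the last three regimes, \cite{HHM} integrates $\cS_1(s,t)f_W(s)f_W(t)$ over $(0,\infty)^2$. There $f_W(s)$ has to be read as $(\beta-1)s^{-\beta}$ for all $s>0$, as the rescaling in \cite[Lemma 5.4]{HHM} requires, and the integral is then our $K$. With this reading, the constants printed in \cite[Theorem 1.1]{HHM} become ours after three changes.

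\begin{enumerate}
\item \emph{In the first two regimes, the function $I$ of \cite{HHM} is replaced by $J$.} The function $I$ has $g(1,s)$ and $g(1,t)$ where $J$ has $s^a$ and $t^a$, so the two agree when $a=1$. In general the root is the heavier endpoint of its edges in this limit, and $g(w,s)/w$ tends to $s^a$, whereas $g(1,s)=s$ for $s>1$.

To see that a change is necessary, take $\alpha=\infty$, $a=\frac12$ and $\beta=\frac94$, which lies in the first regime. Then $I(s,t)=\omega_d^2s^{3/2}t$ for $1<s<t$, and the printed constant is a positive multiple of
\[
\int_1^\infty s^{-3/4}\int_s^\infty t^{-5/4}\,dt\,ds=4\int_1^\infty\frac{ds}{s}=\infty.
\]

\item \emph{For $\beta=a+\frac32$, the prefactor $(2a+1)/(4\xi)$ is replaced by $1/(2\xi)$.} In the hyperbolic example of Section \ref{ssec:examples}, the printed prefactor would give $9$ instead of the value $6$ found in \cite{FHMS}.

\item \emph{For $\beta=a+1$, the prefactor $\xi^{-1}$ is replaced by $\xi^{-2}$.}
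\end{enumerate}
The last two appear to be misprints, since the prefactors $1/(2\xi)$ and $\xi^{-2}$ are the ones derived in \cite[Corollary 3.4]{HHM}. None of the changes affects the rates or the location of the phase transitions.

\end{document}
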